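# Exact root densities for random real matrix polynomials of arbitrary size and degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the average densities of the non-real and of the real zeros of $\det[\phi(z)I+\sum_k f_k(z)C_k]$, where the $C_k$ are independent real Gaussian $d\times d$ matrices. For every $d\ge2$ and every choice of $\phi,f_k$, each density is a single explicit integral. This extends the scalar theory of Mezincescu, Bessis, Fournier, Mantica and Aaron to all $d$, and contains the real Ginibre and real spherical densities as special cases. The non-real density vanishes linearly at the real axis with an explicit slope, and for large $d$ this depletion takes a universal form. For monic algebraic matrix polynomials of large degree we find the scaling function near the unit circle, with an error bound uniform in $d$. At fixed $d$, the resulting root distribution holds in probability for any independent, identically distributed real entries with zero mean and unit variance.

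## I. Introduction

Let $C_0,\dots,C_{n-1}$ be real $d\times d$ matrices and let $\gamma>0$. The matrix polynomial

$$P_n(z)=\gamma z^nI+\sum_{k=0}^{n-1}z^kC_k\tag{1.1}$$

is monic up to the factor $\gamma$. It has $nd$ roots, by which we mean zeros of $\det P_n$ counted with multiplicity. When the entries are random, $d=1$ gives a random algebraic polynomial and $n=1$ gives the eigenvalue problem of a random matrix.

For $d=1$, Kac [2] found the density of real roots and Shepp and Vanderbei [3] that of the complex roots, both without a deterministic leading term. Mezincescu, Bessis, Fournier, Mantica and Aaron [1] treated arbitrary basis functions together with a deterministic part. They obtained both densities, the linear vanishing of the complex density at the real axis, and a scaling law near the unit circle. Related Gaussian formulas appear in [4,5]. In the absence of the leading term, the radial law was extended to non-Gaussian coefficients by Ibragimov and Zeitouni [6], and an almost sure version was recently proved by Kawada [7].

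For $d>1$, the exact results known to us concern special families. In degree one, the real Ginibre densities are due to Edelman, Kostlan and Shub [8] and Edelman [9]. Forrester and Mays [10] solved the real Gaussian pencil, and Fyodorov [11] treated an interpolation between real and complex Ginibre matrices. In higher degree and without a deterministic part, the density of real roots is known from Edelman and Kostlan [12], and the density for complex Gaussian coefficients from Krishnapur [13]. For monic matrix polynomials, Barbarino and Noferini [14] and Shah and Zeng [15] determined macroscopic limits. These do not resolve the real axis or the annulus of width $1/n$ around the unit circle.

We study the generalized matrix polynomial

$$P(z)=\phi(z)I+\sum_{k=1}^nf_k(z)C_k .\tag{1.2}$$

The functions $\phi,f_k$ are holomorphic in a domain symmetric about the real axis, and satisfy $\overline{F(z)}=F(\bar z)$. Except in Section IV C, all entries of the $C_k$ are independent standard real Gaussians. We write $\mathcal D(z)$ for the average number of non-real roots per unit area, and $\mathcal D_0(x)$ for the average number of real roots per unit length.

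Section III contains the main results, the exact formulas (3.8) for $\mathcal D$ and (3.14) for $\mathcal D_0$. From them we derive the slope of $\mathcal D$ at the real axis. We also show that, for large $d$, the depletion near the axis has the real Ginibre shape whatever the basis functions.

In Section IV we return to (1.1). Put $\lambda=\gamma^2/n$, $\xi=2n\ln|z|$ and $\theta=\arg z$. For fixed $d,\lambda,\xi$ and $\sin\theta\ne0$ we prove

$$\lim_{n\to\infty}\frac{\mathcal D}{n^2}=-\frac1\pi\frac{d}{d\xi}\left\{\Big(\frac1\xi-\frac1{e^\xi-1}\Big)R_d\Big(\frac{\lambda\xi}{1-e^{-\xi}}\Big)\right\},\qquad R_d(a)=e^{-a}\sum_{j=0}^{d-1}(d-j)\frac{a^j}{j!}.\tag{1.3}$$

Since $R_1(a)=e^{-a}$, the case $d=1$ is the scaling law of [1]. Our estimate also allows $n$ and $d$ to grow together at arbitrary relative rates. We then count the real roots. Finally we remove the Gaussian hypothesis from the integrated form of (1.3), at fixed $d$.

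We count a root together with its null vector. This idea is implicit in [8,9] and is developed as a Kac–Rice method in [11]. The new difficulty in (1.2) is that $P'(z)$ is random and correlated with both $P(z)$ and $\overline{P(z)}$. Section II sets up the notation for these correlations, and the Appendix evaluates them for (1.1).

## II. Notations and two Gaussian identities

Let $f=(f_1,\dots,f_n)^T$. We consider only points where $f\ne0$, and there we put

$$\kappa=\frac{f^*f'}{|f|^2},\quad u=\frac f{|f|},\quad g=\frac{f'-\kappa f}{|f|},\quad m=\frac\phi{|f|},\quad \mu=\frac{\phi'-\kappa\phi}{|f|}.\tag{2.1}$$

The normalized value and derivative of $P$ are

$$X=\frac P{|f|}=mI+X^\circ,\qquad Y=\frac{P'-\kappa P}{|f|}=\mu I+Y^\circ,$$

where $X^\circ=\sum u_kC_k$ and $Y^\circ=\sum g_kC_k$. The pairs $(X^\circ_{ij},Y^\circ_{ij})$ are independent and identically distributed (iid). With $\tau=u^Tu$, $\beta=g^Tu$ and $\sigma=|g|$,

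$$\mathbb E|X^\circ_{ij}|^2=1,\quad \mathbb E(X^\circ_{ij})^2=\tau,\quad \mathbb E|Y^\circ_{ij}|^2=\sigma^2,\quad \mathbb E\,Y^\circ_{ij}\overline{X^\circ_{ij}}=0,\quad \mathbb E\,Y^\circ_{ij}X^\circ_{ij}=\beta .\tag{2.2}$$

We also use

$$a=|m|^2,\quad \epsilon=1-|\tau|^2,\quad h=\bar m-\bar\tau m,\quad c=|\tau|^2a-\operatorname{Re}(\bar\tau m^2)=\tfrac12(|h|^2-\epsilon a).\tag{2.3}$$

Let $U$ be the open set where $\epsilon+|h|^2>0$. It consists of the points where $(\phi,f)$ is not a complex multiple of a real vector. For (1.1) it is the whole complement of the real axis.

Where $\epsilon>0$, define

$$\ell=|h|^2/\epsilon,\qquad \nu=\mu-\beta h/\epsilon,\qquad \omega^2=\sigma^2-|\beta|^2/\epsilon .\tag{2.4}$$

The vector $g-(\beta/\epsilon)(\bar u-\bar\tau u)$ is the component of $f'/|f|$ orthogonal to $f$ and $\bar f$, and $\omega$ is its length. The same linear combination, formed from $\phi',\phi,\bar\phi$, is $\nu$.

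The size $d$ enters through incomplete gamma functions. Put $Q_d(a)=e^{-a}\sum_{j<d}a^j/j!$, so that $R_d'=-Q_d$. For $d\ge2$ put

$$I_j=\frac1{(d-2)!}\int_a^\infty(t-a)^jt^{d-2}e^{-t}\,dt,\qquad j=0,1,2.\tag{2.5}$$

Then $I_j\le d^j$ and

$$I_0=Q_{d-1},\qquad I_1+aI_0=(d-1)Q_d,\qquad I_2+aI_1=(d-1)R_d .\tag{2.6}$$

The first identity we need is the Rice formula [16, Theorem 6.2 and Proposition 6.5]. Let $Z$ be a Gaussian field, not necessarily centered, from an open subset of $\mathbb R^N$ to $\mathbb R^N$. Suppose its paths are smooth and each $Z(t)$ has a nondegenerate law. Then almost surely all its zeros are nondegenerate, and their average density is

$$p_{Z(t)}(0)\;\mathbb E\big(|\det Z'(t)|\ \big|\ Z(t)=0\big),$$

where $p_{Z(t)}$ is the probability density of $Z(t)$.

The second identity is a standard consequence of the multilinearity of mixed discriminants. Let a square random matrix $Z$ have mean $M$ and independent rows with a common covariance $S_{jk}=\mathbb E\,\overline{(Z-M)_{ij}}(Z-M)_{ik}$. Then

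$$\mathbb E|\det Z|^2=\int_0^\infty e^{-t}\det(M^*M+tS)\,dt .\tag{2.7}$$

To check this, let $\Delta(A_1,\dots,A_d)$ be the coefficient of $x_1\cdots x_d$ in $\det\sum x_iA_i$. It is symmetric and multilinear, and it vanishes when an argument of rank one is repeated. Denote rows by $Z_i,M_i$. Then $|\det Z|^2=\Delta(Z_1^*Z_1,\dots,Z_d^*Z_d)$, so independence gives $\mathbb E|\det Z|^2=\sum_J\Delta_J$. Here $J\subset\{1,\dots,d\}$, and $\Delta_J$ has the arguments $M_i^*M_i$ for $i\in J$ and $S$ elsewhere. On the other hand,

$$\det(M^*M+tS)=\sum_J\frac{t^{d-|J|}}{(d-|J|)!}\,\Delta_J .$$

Integration against $e^{-t}$ gives (2.7).

## III. Average densities for Gaussian generalized matrix polynomials

We take $d\ge2$ unless stated otherwise.

### A. Non-real roots

This subsection uses only the Gaussian structure (2.2), and not the reality of the basis functions.

Apply the Rice formula to $(z,v)\mapsto P(z)v$ in affine charts of $U\times\mathbb{CP}^{d-1}$. For a unit vector $v$ let $q=v^Tv$. The law of $Xv$ is nondegenerate unless $|\tau|=|q|=1$. In that exceptional case $v$ and $X^\circ$ are real up to phases, so $Xv=0$ would force $h=0$. This is impossible in $U$ when $\epsilon=0$. The exceptional pairs can therefore be discarded.

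Complete $v$ to an orthonormal basis $v,e_2,\dots,e_d$. In the chart $v+\sum t_je_j$, the real Jacobian at a zero is

$$|\det[P'v,Pe_2,\dots,Pe_d]|^2=|(\det P)'(z)|^2 .$$

Almost surely, then, the roots in $U$ are simple and each has exactly one null line. At a zero, $P'v$ may be replaced by $(P'-\kappa P)v$. Since $\mathbb{CP}^{d-1}$ has volume $\pi^{d-1}/(d-1)!$,

$$\mathcal D=\frac{\pi^{d-1}}{(d-1)!}\Big\langle p_{Xv}(0)\,\mathbb E\big(|\det[Yv,Xe_2,\dots,Xe_d]|^2\ \big|\ Xv=0\big)\Big\rangle_v ,\tag{3.1}$$

where $v$ is uniform on the unit sphere.

The integrand will depend only on $|q|$. The Gram matrix of the real and imaginary parts of a standard complex Gaussian vector is a $2\times2$ Wishart matrix, with density proportional to $(\det)^{(d-3)/2}e^{-\mathrm{tr}}$. Normalizing its trace shows that $|q|^2$ has density $\frac{d-1}2(1-|q|^2)^{(d-3)/2}$ on $[0,1]$. Introduce

$$s=\frac{|q|^2}{1-|\tau q|^2}\in[0,1/\epsilon],\qquad V=1+|\tau|^2s,\qquad W=1-\epsilon s,\tag{3.2}$$

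with $1/\epsilon=\infty$ when $\epsilon=0$. Writing $r^2=1-|q|^2$, we have

$$V=\frac1{1-|\tau q|^2}=W+s,\qquad V|q|^2=s,\qquad Vr^2=W,\qquad d|q|^2=\frac{ds}{V^2}.$$

The components of $X^\circ v$ are independent, with variance $1$ and mean square $\tau q$. Evaluating their joint density at $-mv$ gives

$$p_{Xv}(0)=\pi^{-d}V^{d/2}\exp\{-Va+s\operatorname{Re}(\bar\tau m^2)\}=\pi^{-d}V^{d/2}e^{-a-cs}.\tag{3.3}$$

For the conditional expectation, choose $e_2=(\bar v-\bar qv)/r$, so that $v^Te_2=r$. Choose $e_3,\dots,e_d$ real and orthogonal to $\operatorname{Re}v$ and $\operatorname{Im}v$. The columns $Xe_j$, $j\ge3$, are then independent of each other and of $(Xv,Yv,Xe_2)$.

In row $i$, let $\eta_0,\eta_1,\eta_2$ be the components of $X^\circ v$, $Y^\circ v$, $X^\circ e_2$. By (2.2), for $j=1,2$,

$$\mathbb E\eta_j\bar\eta_0=0,\qquad \mathbb E\eta_j\eta_0=b_j,\qquad (b_1,b_2)=(\beta q,\tau r).$$

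The variable $\bar\eta_0-\bar\tau\bar q\eta_0$ is orthogonal to $\eta_0$ and has variance $1/V$. Gaussian regression therefore gives

$$\mathbb E(\eta_j\mid\eta_0)=Vb_j(\bar\eta_0-\bar\tau\bar q\eta_0),\qquad S_{jk}=\operatorname{diag}(\sigma^2,1)_{jk}-V\bar b_jb_k ,\tag{3.4}$$

where $S$ is the conditional covariance.

Now set $\eta_0=-mv_i$ and use $\bar v=\bar qv+re_2$. The conditional means of $Yv$ and $Xe_2$ lie in the span of $v,e_2$. In that basis they are the columns of

$$M=\begin{pmatrix}\mu&0\\0&m\end{pmatrix}-V\begin{pmatrix}\bar qh\\ r\bar m\end{pmatrix}(b_1\ \ b_2)=\begin{pmatrix}\mu-\beta hs&-V\tau r\bar qh\\-V\beta qr\bar m&m-\tau\bar mW\end{pmatrix}.\tag{3.5}$$

The rows of the matrix in (3.1) remain independent under the conditioning. By (2.7), the conditional expectation equals

$$\int_0^\infty e^{-t}(a+t)^{d-2}\det(M^*M+tS)\,dt=(d-2)!\,e^a\sum_{j=0}^2I_jK_j ,\tag{3.6}$$

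where $\det(M^*M+tS)=K_0+K_1t+K_2t^2$.

Here $K_0=|\det M|^2$, $K_2=\det S$ and

$$K_1=\sum_{i=1}^2\Big(|M_{i1}|^2+\sigma^2|M_{i2}|^2-V|b_2M_{i1}-b_1M_{i2}|^2\Big).$$

Using $\operatorname{Re}(\tau h\bar m)=-c$ and (2.3), the three sums are

$$\begin{aligned}\sum_i|M_{i1}|^2&=|\mu-\beta hs|^2+|\beta|^2asW,\\ \sum_i|M_{i2}|^2&=|\tau h|^2sW+|\bar h+\epsilon\tau\bar ms|^2=V(|h|^2-2c\epsilon s),\\ V\sum_i|b_2M_{i1}-b_1M_{i2}|^2&=|\tau\mu|^2W+|\beta|^2as .\end{aligned}$$

Since $1-|\tau|^2W=\epsilon V$, we obtain three polynomials in $s$ of degree at most two:

$$\begin{aligned}K_0&=\big|W\mu\bar h+sm(\epsilon\mu-\beta h)\big|^2,\\ K_1&=V\big[\epsilon|\mu|^2+\sigma^2(|h|^2-2c\epsilon s)\big]-2s\operatorname{Re}(\bar\mu\beta h)+2c|\beta|^2s^2,\\ K_2&=\epsilon\sigma^2V-|\beta|^2s .\end{aligned}\tag{3.7}$$

Inserting (3.3), (3.6) and the law of $|q|^2$ into (3.1) proves the first main result. *For all $d\ge2$, $n$, $\phi$ and $f$, the average root measure on $U$ is absolutely continuous, with density*

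$$\boxed{\ \mathcal D(z)=\frac1{2\pi}\int_0^{1/\epsilon}\frac{(1-\epsilon s)^{(d-3)/2}}{\sqrt{1+|\tau|^2s}}\;e^{-cs}\,\big(I_0K_0+I_1K_1+I_2K_2\big)\,ds\ }\tag{3.8}$$

For $\epsilon>0$ there is a form in which every term is nonnegative. Put $\widetilde W=1-W=\epsilon s$ and $H=a\widetilde W+\ell W$. Then $\epsilon H=|h|^2-2c\epsilon s$ and $\epsilon\sigma^2V=K_2+|\beta|^2s$. Substitution in (3.7) gives

$$K_0=|\widetilde Wm\nu+W\mu\bar h|^2,\qquad K_2=\widetilde W\omega^2+\epsilon W\sigma^2,\qquad K_1=\widetilde W|\nu|^2+\epsilon W|\mu|^2+HK_2,\tag{3.9}$$

and (3.8) becomes

$$\mathcal D=\frac1{2\pi\sqrt\epsilon}\int_0^1\frac{W^{(d-3)/2}\,e^{(a-\ell)\widetilde W/2}}{\sqrt{\widetilde W+\epsilon W}}\sum_{j=0}^2I_jK_j\;dW.\tag{3.10}$$

Several known results are special cases.

- For $d=1$ one has $|q|=1$, so the weight $\frac{d-1}2W^{(d-3)/2}dW$ is replaced by a point mass at $W=0$. The same regression then gives the scalar formula of [1],
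$$\mathcal D=\frac{|\nu|^2+\omega^2}{\pi\sqrt\epsilon}\,e^{-(a+\ell)/2}.\tag{3.11}$$
- For $\phi=z$, $f=1$ and $z=x+iy$, we have $\epsilon=\sigma=\beta=0$, $c=2y^2$ and $K_0=4y^2$. Then (3.8) equals $\sqrt{2/\pi}\,|y|e^{2y^2}\operatorname{erfc}(\sqrt2|y|)\,Q_{d-1}(|z|^2)$, which is Edelman's formula [9].
- The choice $\phi=0$, $f=(1,z)^T$ is the ensemble of [10]. The choice $\phi=z$ with a constant complex vector $f$ is the interpolating ensemble of [11].

We shall also need the circular case $\tau=\beta=0$. There $K_0=a|\mu|^2$, $K_1=|\mu|^2+a\sigma^2$ and $K_2=\sigma^2$. By (2.6) and (3.11), for every $d\ge1$ the density is

$$\mathcal D_{\rm circ}=\frac1\pi\big(|\mu|^2Q_d(a)+\sigma^2R_d(a)\big).\tag{3.12}$$

### B. Real roots

At a real point, $u$ and $g$ are real and orthogonal, so $X^\circ$ and $Y^\circ$ are independent real matrices. Apply the Rice formula on $\mathbb R\times\mathbb{RP}^{d-1}$. As before, the roots are almost surely simple. By orthogonal invariance we may take $v=e_1$, with $e_j$ now the standard basis. With $\Omega=\pi^{d/2}/\Gamma(d/2)$ the volume of $\mathbb{RP}^{d-1}$,

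$$\mathcal D_0=\Omega\,(2\pi)^{-d/2}e^{-a/2}\,\mathbb E\,|\det[Ye_1,B]|,\qquad B=[Xe_2,\dots,Xe_d].\tag{3.13}$$

Let $w$ be a unit normal to the columns of $B$, and let $|B|=\sqrt{\det B^TB}$. Averaging the determinant over $Y$ gives $|B|\,\Psi(\mu w_1,\sigma)$, where

$$\Psi(b,\sigma)=\mathbb E|b+\sigma N|=\sigma\sqrt{2/\pi}\,e^{-b^2/2\sigma^2}+b\operatorname{erf}\big(b/\sigma\sqrt2\big)$$

for a standard normal $N$, and $\Psi(b,0)=|b|$.

The linear Blaschke–Petkantschin formula [17, Theorem 7.2.1] decomposes Lebesgue measure as $dB=|B|\,d_wB\,dw$. Here $dw$ is the volume on $\mathbb{RP}^{d-1}$, and $d_wB$ is Lebesgue measure on matrices with columns in $w^\perp$. The resulting second factor $|B|$ turns the absolute determinant into a square.

On matrices with columns in $w^\perp$, the density of $B$ equals $(2\pi)^{-(d-1)/2}e^{-a(1-w_1^2)/2}$ times a Gaussian probability density of unit covariance. The mean of the latter is the projection of $m[e_2,\dots,e_d]$. Its squared singular values are $aw_1^2$ and, $d-2$ times, $a$. By (2.7), the corresponding average of $|B|^2$ is

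$$(d-2)!\,e^a\,(I_1+aw_1^2I_0).$$

For uniform $w$, the variable $t=|w_1|$ has density $2\Gamma(\frac d2)(1-t^2)^{(d-3)/2}/[\sqrt\pi\,\Gamma(\frac{d-1}2)]$. The constants combine by the duplication formula

$$\Gamma(\tfrac d2)\Gamma(\tfrac{d-1}2)=2^{2-d}\sqrt\pi\,(d-2)!\,.$$

This proves the second main result. *For all $d\ge2$, the real roots have, wherever $f\neq0$, the average density*

$$\boxed{\ \mathcal D_0(x)=\frac1{\sqrt{2\pi}}\int_0^1(1-t^2)^{(d-3)/2}e^{at^2/2}\,(I_1+at^2I_0)\,\Psi(\mu t,\sigma)\,dt\ }\tag{3.14}$$

For $d=1$, (3.13) is the scalar formula $e^{-a/2}\Psi(\mu,\sigma)/\sqrt{2\pi}$ of [1,12]. The case $\phi=x$, $f=1$ is the ensemble of [8]. For $\phi=0$ we recover the result of [12],

$$\mathcal D_0=A_d\,\sigma,\qquad A_d=\frac{\Gamma(\frac{d+1}2)}{\sqrt\pi\,\Gamma(\frac d2)}.\tag{3.15}$$

### C. Linear depletion near the real axis

Fix a real $x$ with $f(x)\ne0$. Dividing $(\phi,f)$ by $\sqrt{f^Tf}$ changes neither the roots nor the values of $m,\mu,\sigma$ at $x$. We may thus assume $f^Tf\equiv1$ near $x$.

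At $z=x+iy$, put $\delta=f(\bar z)-f(z)$. Then

$$|f|^2=1-\tfrac12\delta^T\delta,\qquad \tau=|f|^{-2},\qquad \kappa=\tau\,\delta^Tf'(z),\qquad \beta=-\kappa\tau .$$

Taylor expansion gives

$$\epsilon=4\sigma^2y^2+O(y^4),\qquad \beta=2i\sigma^2y+O(y^2),\qquad h=-2i\mu y+O(y^2),\tag{3.16}$$

with the coefficients evaluated at $x$.

Suppose $\sigma(x)>0$. Let $c_0f+c_1f'$ be the orthogonal projection of $f''(x)$ on the span of $f(x),f'(x)$, and put

$$\nu_0=\frac{\phi''-c_0\phi-c_1\phi'}{|f|},\qquad \omega_0=\frac{|f''-c_0f-c_1f'|}{|f|}.$$

These too are unaffected by the normalization. For $F=\phi$ or $f$, the quantities

$$F_0=\frac{F(z)+F(\bar z)}2,\qquad F_1=\frac{F(z)-F(\bar z)}{2iy},\qquad F_2=\frac{F'(z)-F_1}{iy}$$

tend to $F(x),F'(x),F''(x)$ as $y\to0$. For $F=f$, the first two span the same plane as $f(z),\overline{f(z)}$, and $F'(z)=F_1+iyF_2$. The description of $\nu,\omega$ after (2.4) therefore gives $\nu/iy\to\nu_0$ and $\omega^2/y^2\to\omega_0^2$. Also $\ell\to\mu^2/\sigma^2$.

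By (3.9), $K_j/y^2\to k_j$ uniformly in $W$, where

$$\begin{aligned}k_0&=(\widetilde Wm\nu_0+2W\mu^2)^2,\qquad k_2=\widetilde W\omega_0^2+4W\sigma^4,\\ k_1&=\widetilde W\nu_0^2+4W\sigma^2\mu^2+(a\widetilde W+W\mu^2/\sigma^2)\,k_2 .\end{aligned}$$

Since $(\widetilde W+\epsilon W)^{-1/2}\le\widetilde W^{-1/2}$, dominated convergence applies to (3.10). Thus, *wherever $\sigma(x)>0$,*

$$\lim_{y\to0}\frac{\mathcal D(x+iy)}{|y|}=\frac1{4\pi\sigma}\int_0^1\frac{W^{(d-3)/2}}{\sqrt{\widetilde W}}\,e^{(a-\mu^2/\sigma^2)\widetilde W/2}\sum_{j=0}^2I_jk_j\;dW.\tag{3.17}$$

The slope is strictly positive because $k_2\ge4W\sigma^4$. This differs from the scalar case, where by (3.11) it vanishes when $\nu_0=\omega_0=0$.

### D. Large matrices

Keep $f$ and $\phi_0$ fixed, set $\phi=\sqrt d\,\phi_0$, and let $d\to\infty$. A subscript $0$ on $m,\mu,h$ refers to $\phi_0$. Consider a point with $\alpha=|m_0|^2<1$, and put

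$$\varrho=|\mu_0|^2+\sigma^2(1-\alpha).$$

By (2.5) and the law of large numbers for gamma variables, $I_j/d^j\to(1-\alpha)^j$. In the three limits below we use $(1-t)^{(d-3)/2}\le e^{-(d-3)t/2}$. It bounds each rescaled integrand by a fixed polynomial times a decaying exponential or Gaussian, which justifies the passage to the limit.

First let $z\in U$ be fixed, and put $s=t/d$ in (3.8). With $\Lambda=|h_0|^2+\epsilon(1-\alpha)>0$, the weight tends to $e^{-\Lambda t/2}$ and $d^{-2}\sum I_jK_j\to\varrho\Lambda$. Hence $\mathcal D/d\to\varrho/\pi$, in agreement with the macroscopic law of [15] for algebraic polynomials.

Next let $x$ be real with $\varrho(x)>0$, and take $z=x+i\eta/\sqrt d$ with $\eta\ne0$. By (3.16),

$$d\epsilon\to4\sigma^2\eta^2,\qquad \sqrt d\,\beta\to2i\sigma^2\eta,\qquad h\to-2i\mu_0\eta,\qquad c\to2\eta^2(\mu_0^2-\alpha\sigma^2).$$

The weight in (3.8) tends to $(1+s)^{-1/2}e^{-2\varrho\eta^2s}$. In (3.7) the dependence on $s$ cancels in the limit:

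$$K_0/d\to4\eta^2\mu_0^4,\qquad K_1\to8\eta^2\sigma^2\mu_0^2,\qquad dK_2\to4\eta^2\sigma^4 .$$

So $d^{-1}\sum I_jK_j$ tends to the perfect square $4\eta^2\varrho^2$. Integrating over $s$ and writing $\eta=y/\sqrt\varrho$, *we obtain*

$$\lim_{d\to\infty}\frac{\pi}{d\varrho}\,\mathcal D\Big(x+\frac{iy}{\sqrt{d\varrho}}\Big)=\sqrt{2\pi}\,|y|\,e^{2y^2}\operatorname{erfc}(\sqrt2|y|).\tag{3.18}$$

This is the real Ginibre profile. The functions $\phi_0$ and $f$ enter only through the scale $\varrho$.

Finally, rescale $t$ by $\sqrt d$ in (3.14). For real $x$ with $\alpha<1$,

$$\lim_{d\to\infty}\frac{\mathcal D_0(x)}{\sqrt d}=\frac{1-\alpha}{\sqrt{2\pi}}\int_0^\infty e^{-(1-\alpha)t^2/2}\,\Psi(\mu_0t,\sigma)\,dt=\sqrt{\frac{\varrho}{2\pi}} .\tag{3.19}$$

The last step uses the fact that a sum of independent Gaussians is Gaussian. The real density is therefore asymptotic to the square root of half the adjacent bulk density $d\varrho/\pi$. This proves, for the class (1.2), the square-root relation proposed by Tarnowski [18].

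## IV. Monic algebraic matrix polynomials of large degree

We now treat (1.1), for every $d\ge1$, in the coordinate $\zeta=n\ln z=\xi/2+in\theta$. The Appendix shows that in this coordinate

$$a=a_n(\xi)=\gamma^2\,\frac{e^{\xi/n}-1}{1-e^{-\xi}},\qquad \mu=p_nm,\qquad \sigma^2=-p_n',\tag{4.1}$$

$$p_n(\xi)=\frac{a_n'}{a_n}=\frac1{n(1-e^{-\xi/n})}-\frac1{e^\xi-1}.$$

Hence (3.12) is a total derivative:

$$\mathcal D_{\rm circ}=-\frac1\pi\frac d{d\xi}\big[p_nR_d(a_n)\big].\tag{4.2}$$

### A. The scaling law near the unit circle

Fix $L$ and suppose $|\xi|\le L$ and $\gamma^2\le Lnd$. All constants in this subsection depend on $L$ only. By the Appendix, $a$ and $|\mu|^2$ are $O(d)$, $\sigma\le1$, and

$$\eta:=|\tau|+|\beta|=O(1/n|\sin\theta|).$$

Let $d\ge2$ and let $\eta$ be small. Then $s\le2$, $c=O(\eta d)$ and $h=\bar m+O(\eta\sqrt d)$. From (3.7),

$$K_0=a|\mu|^2+O(\eta d^2),\qquad K_1=|\mu|^2+a\sigma^2+O(\eta d),\qquad K_2=\sigma^2+O(\eta).$$

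Since $I_j\le d^j$, it follows that

$$\sum_j I_jK_j=\pi(d-1)\mathcal D_{\rm circ}+O(\eta d^2),\qquad \mathcal D_{\rm circ}=O(d).$$

Although $c$ may be large, the factor $e^{-cs}$ is harmless. Under the probability density $\frac{d-1}2\epsilon W^{(d-3)/2}$ on $[0,1/\epsilon]$, the variable $\epsilon s$ has a beta law with parameters $1$ and $\frac{d-1}2$. Its $j$th moment is at most $j!\,(2/d)^j$. The average of $|e^{-cs}-1|$ is therefore at most

$$\sum_{j\ge1}\Big(\frac{2|c|}{\epsilon d}\Big)^j=O(\eta).$$

So (3.8) differs from $\mathcal D_{\rm circ}$ by $O(\eta d)$. For $d=1$ the same bound is immediate from (3.11).

Return to the variable $z$, using $|d\zeta/dz|=n/|z|$. We have proved that *there is a constant $C_L$, independent of $n$ and $d$, such that*

$$\left|\frac{|z|^2}{n^2}\,\mathcal D(z)+\frac1\pi\frac d{d\xi}\big[p_nR_d(a_n)\big]\right|\le\frac{C_L\,d}{n|\sin\theta|}\tag{4.3}$$

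*whenever $|\xi|\le L$, $\gamma^2\le Lnd$ and $n|\sin\theta|\ge C_L$.*

If $\gamma^2/n\to\lambda$, then $p_n$ and $a_n$ converge locally uniformly, with their derivatives, to

$$p(\xi)=\frac1\xi-\frac1{e^\xi-1},\qquad a_\infty(\xi)=\frac{\lambda\xi}{1-e^{-\xi}}.$$

This gives (1.3).

Suppose instead that $n,d\to\infty$ in any manner, with $\gamma^2/nd\to\lambda_0$. We have $R_d(\alpha d)/d\to(1-\alpha)_+$, and $Q_d(\alpha d)\to\mathbf 1_{\alpha<1}$ for $\alpha\neq1$. Thus (4.3) yields

$$\frac{\mathcal D}{n^2d}\to-\frac1\pi\frac d{d\xi}\Big\{p(\xi)\Big(1-\frac{\lambda_0\xi}{1-e^{-\xi}}\Big)_+\Big\}\tag{4.4}$$

for $\sin\theta\ne0$, except at the single $\xi$ where the inner bracket vanishes. The exponential outer tail of the scalar law has become a sharp edge.

### B. Number of real roots

Fix $d$ and $L\ge1$, and let $1\le\gamma^2\le Ln$. Constants may now depend on $d$ and $L$. The polynomial $(-1)^nP_n(-z)$ has the same law as $P_n(z)$, and $d\zeta=d\xi/2$ on the positive axis. The average number of real roots is therefore $\int\mathcal D_0\,d\xi$, with $\mathcal D_0$ computed from (4.1).

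The function $\Psi$ is Lipschitz in its first argument, and $I_j\le C(1+a)^{d-2}e^{-a}$. So (3.14), or its scalar counterpart, gives

$$|\mathcal D_0-A_d\sigma|\le C(a\sigma+|\mu|)\quad(a\le L),\qquad \mathcal D_0\le C(\sigma+|\mu|)e^{-a/4}\quad(a\ge L).$$

By the Appendix, $\sigma\le Cp_n$. Also $|\mu|=p_n\sqrt a$ and $p_n\,d\xi=da/a$. Both right sides therefore have bounded integrals over their ranges.

The count is thus $A_d\int_{-\infty}^{\xi_*}\sigma\,d\xi+O(1)$, where $\xi_*\ge0$ solves $a_n(\xi_*)=L$. By (4.1), $\xi_*=O(n)$ and $1+\xi_*$ is comparable to $n/\gamma^2$. Equation (A4) now shows that *the average number of real roots is*

$$2A_d\ln(n/\gamma)+O(1),\qquad\text{uniformly for }1\le\gamma^2\le Ln .\tag{4.5}$$

In the regime of (1.3) with $\lambda>0$, this is asymptotically half the count for the polynomial without its leading term.

### C. Non-Gaussian coefficients

Fix $d\ge1$. Let the entries of the $C_k$ be iid real variables with mean zero and variance one, and let $\gamma^2/n\to\lambda\in[0,\infty)$. Give mass $1/nd$ to the coordinates $(\xi_j,\theta_j)$ of each nonzero root, and call the resulting measure $\mathcal L_n$. Its total mass is at most one. The measure suggested by (1.3) is

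$$\mathcal L=-\frac1d\,\big[pR_d(a_\infty)\big]'\,d\xi\,\frac{d\theta}{2\pi}.$$

It has total mass exactly one, because $pR_d(a_\infty)$ decreases from $d$ to $0$. We shall prove a lower bound for $\mathcal L_n$ from a local limit theorem, and then use the total mass to get the upper bound.

The local limit follows the method of [19,20]. Consider

$$G_{n,\theta}(\zeta)=n^{-1/2}e^{-in\theta}P_n(e^{i\theta+\zeta/n}).$$

The random part of each entry is a sum of independent terms with weights $O(n^{-1/2})$, so Lindeberg's condition holds. By (A3), its pseudo-covariance tends to zero when $\sin\theta\ne0$. So do all covariances and pseudo-covariances between angles with $\theta\pm\theta'\notin2\pi\mathbb Z$. Locally bounded second moments give tightness in the space of entire functions.

For almost every pair of angles, $(G_{n,\theta},G_{n,\theta'})$ therefore converges in law to two independent copies of

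$$G(\zeta)=\sqrt\lambda\,e^\zeta I+G^\circ(\zeta).$$

The entries of $G^\circ$ are iid circular Gaussian entire functions with covariance $\int_0^1e^{t(\zeta+\bar\zeta')}dt$. Section III A applies to $G$ with $\tau=\beta=0$. The average density of zeros of $\det G$ is thus $-\pi^{-1}[pR_d(a_\infty)]'$, evaluated at $\xi=2\operatorname{Re}\zeta$.

Take continuous, compactly supported $\chi,\psi\ge0$ on $\mathbb R$ with $\int\psi=1$, and a continuous periodic $w\ge0$. Let $N_n(\theta)$ be the sum of $\chi(2\operatorname{Re}\zeta)\psi(\operatorname{Im}\zeta)$ over the zeros of $\det G_{n,\theta}$. Let $N$ be the same sum for $\det G$.

Almost surely $\det G\not\equiv0$. By Hurwitz's theorem, $(N_n(\theta),N_n(\theta'))$ converges in law to two independent copies of $N$, for almost every pair of angles. For each fixed $T$, bounded convergence of the first two moments then gives

$$\int_0^{2\pi}\min(N_n(\theta),T)\,w(\theta)\,d\theta\ \longrightarrow\ \mathbb E\min(N,T)\int_0^{2\pi}w\,d\theta\qquad\text{in }L^2 .\tag{4.6}$$

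Each root contributes $n^{-1}\chi(\xi_j)(w(\theta_j)+o(1))$ to $\int N_nw\,d\theta$, uniformly in $j$, and there are at most $nd$ roots. Consequently

$$\mathcal L_n(\chi w)=\frac1d\int N_nw\,d\theta+o(1),\qquad\text{while}\qquad \mathcal L(\chi w)=\frac{\mathbb EN}d\int w\,d\theta .$$

Letting $T\to\infty$ in (4.6) shows that, for every $\delta>0$,

$$\mathbb P\big(\mathcal L_n(\chi w)<\mathcal L(\chi w)-\delta\big)\to0 .\tag{4.7}$$

For the reverse inequality, assume $\chi,w\le1$. Choose a compactly supported continuous $\chi_1$ with $\chi\le\chi_1\le1$ and $\mathcal L(\chi_1)>1-\delta$. The function

$$\chi_1-\chi w=(\chi_1-\chi)+\chi(1-w)$$

is a sum of two products covered by (4.7). With probability tending to one,

$$\mathcal L_n(\chi w)\le1-\mathcal L_n(\chi_1-\chi w)\le\mathcal L(\chi w)+3\delta .$$

Such products span a dense set of test functions, and no mass is lost in the limit. We conclude that *$\mathcal L_n\to\mathcal L$ weakly in probability. In particular, for every $\xi$,*

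$$\frac1{nd}\,\#\{j:|z_j|>e^{\xi/2n}\}\ \longrightarrow\ \frac1d\Big(\frac1\xi-\frac1{e^\xi-1}\Big)R_d\Big(\frac{\lambda\xi}{1-e^{-\xi}}\Big)\quad\text{in probability.}\tag{4.8}$$

The fraction of roots outside the unit circle thus tends to $R_d(\lambda)/2d$. No symmetry, density or higher moment is assumed. For $d=1$, this extends the integrated law of [1] from Gaussian averages to typical realizations of any centered iid sequence of unit variance.

## Appendix: Local parameters in the algebraic case

In the coordinate $\zeta$, the basis functions are $e^{k\zeta/n}$ for $0\le k<n$, and $\phi=\gamma e^\zeta$. Put

$$B_n(w)=\frac1n\sum_{k=0}^{n-1}e^{kw/n}=\frac{e^w-1}{n(e^{w/n}-1)}.$$

Then $|f|^2$, $f^*f'$ and $|f'|^2$ equal $nB_n(\xi)$, $nB_n'(\xi)$ and $nB_n''(\xi)$. Also $f^Tf=nB_n(2\zeta)$ and $f'^Tf=nB_n'(2\zeta)$. Hence

$$\kappa=\frac{B_n'(\xi)}{B_n(\xi)},\qquad \sigma^2=(\ln B_n)''(\xi),\qquad m=\frac{\gamma e^\zeta}{\sqrt{nB_n(\xi)}},\qquad \mu=(1-\kappa)m,\tag{A1}$$

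$$\tau=\frac{B_n(2\zeta)}{B_n(\xi)},\qquad \beta=\frac{B_n'(2\zeta)-\kappa B_n(2\zeta)}{B_n(\xi)} .\tag{A2}$$

This gives (4.1), with $p_n=1-\kappa$. The numbers $\kappa$ and $\sigma^2$ are the mean and variance of $k/n$ under weights proportional to $e^{k\xi/n}$. So $0<p_n\le1$ and $\sigma\le1$.

The partial sums of $e^{ik\vartheta}$ are bounded by $1/|\sin(\vartheta/2)|$. For $j=0,1$ and $w$ in a compact set, the sequence $(k/n)^je^{kw/n}$ has bounded total variation. Summation by parts gives

$$|B_n^{(j)}(w+in\vartheta)|\le\frac C{n|\sin(\vartheta/2)|}.\tag{A3}$$

With $\vartheta=2\theta$, this bounds $\tau$ and $\beta$ in Section IV A. With $\vartheta=2\theta$ or $\theta\pm\theta'$, it bounds the covariances in Section IV C, which are values of $B_n$ up to a phase.

Differentiating $p_n$ gives

$$\sigma^2=\frac1{4n^2\sinh^2(\xi/2n)}-\frac1{4\sinh^2(\xi/2)} .$$

Thus $\sigma\le\min(1,1/|\xi|)$. For $\xi>0$ we have $p_n\ge p\ge C^{-1}(1+\xi)^{-1}$. Since $p_n$ decreases, $p_n\ge\frac12$ for $\xi\le0$. Together these bounds give $\sigma\le Cp_n$.

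Finally, $\sigma=1/|\xi|+O(e^{-|\xi|/2}+1/n)$ for $1\le|\xi|\le n$. The integral of $\sigma$ over $|\xi|>n$ is bounded, because $\sigma\le1/[2n\sinh(|\xi|/2n)]$. For $0\le\xi_*=O(n)$ it follows that

$$\int_{-\infty}^{\xi_*}\sigma\,d\xi=\ln n+\ln(1+\xi_*)+O(1).\tag{A4}$$
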